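\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\def\bna{B_{\epsilon,n}(x)}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of the Poisson law for Bowen balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haydn and Yang showed that the number of visits to a typical Bowen ball is
asymptotically Poisson distributed if the invariant measure is $\phi$-mixing
at a polynomial rate and gives little mass to thin annuli. We give a short,
elementary proof which compares the number of visits with a binomial variable,
one time step after another. The proof also shows that no assumption on the
rate of mixing is needed.
\end{abstract}

\maketitle

\section{Introduction}

Poisson laws for the visits of an orbit to a small set go back to
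Doeblin~\cite{Doe} for the Gauss map and to Pitskel~\cite{Pit} for Markov
chains. For cylinder sets they are now known under a variety of mixing
conditions (see e.g.~\cite{HSV,KR,HP}), and there are corresponding results
for geometric balls~\cite{CC,PS}. A direct proof for exponentially mixing
interval maps, by inclusion and exclusion, was recently given in~\cite{KKP}.
Bowen balls were studied by Haydn and Yang, who treated the first entry time
in~\cite{HY1} and obtained the Poisson law for $\phi$-mixing measures
in~\cite{HY}. Their proof replaces the Bowen ball by a union of very long
cylinders, to which it applies the Chen--Stein estimate of~\cite{HP}. Short
returns are then controlled by counting cylinders in Hamming balls, by the
theorems of Shannon--McMillan--Breiman and Brin--Katok, and by a linear lower
bound on the period of the ball.

The proof given here needs none of these tools. Suppose that the target set is
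visited at time $i$, and fix a gap $g$. To decide whether it was also visited
$j$ steps earlier, we approximate it by cylinders of length $j-g$. All these
approximations depend only on the symbols before time $i-g$, so that a single
application of the mixing inequality deals with the entire past. The errors
of approximation are dominated by one convergent series, which is the same for
all Bowen balls of a given radius.

Several ingredients have precedents. The comparison with independent trials
through conditional probabilities is due to Serfling~\cite{Ser}, and related
telescoping arguments appear in~\cite{HSV,CC}. Outer approximations whose length
depends on the time lag were used to bound short returns by Haydn and
Psiloyenis~\cite{HP} and by Gallo, Haydn and Vaienti~\cite{GHV}. These two
papers are the closest in method, but they sum the mixing coefficients over the
lags. Lemma~\ref{basic}(i) adapts the usual proof that cylinders have
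exponentially small measure~\cite{Aba}, and the use of annuli is taken
from~\cite{HY1}.

The results are stated in Section~\ref{section.results}.
Section~\ref{section.balls} contains two elementary properties of Bowen balls,
and Section~\ref{section.binomial} the binomial approximation for an arbitrary
target set. They are combined in Section~\ref{section.poisson}. The only facts
we quote are that almost every orbit of an ergodic system enters a given set of
positive measure, and the Poisson limit of the binomial distribution.

\section{Main results}\label{section.results}

Let $T$ be a continuous map of a metric space $(X,d)$ and $\mu$ an ergodic
invariant Borel probability measure of positive entropy. The entropy assumption
serves only to exclude a point mass. We write $B(x,\epsilon)$ for the open
ball, and
$$
\bna=\bigcap_{i=0}^{n-1}T^{-i}B(T^ix,\epsilon),\qquad B_{\epsilon,0}(x)=X,
$$
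for the {\em Bowen ball}. The visits to a set $B$ are counted by
$W_{B,m}=\sum_{i=1}^m\chi_B\circ T^i$.

Let $\mathcal{A}$ be a finite measurable partition. The elements of
$\mathcal{A}^n=\bigvee_{i=0}^{n-1}T^{-i}\mathcal{A}$ are the {\em $n$-cylinders},
$\gamma_n$ is their largest diameter, and $A_n(Y)$ is the union of those which
meet the set $Y$. We assume throughout that $\gamma_n\to0$, as is the case in
both theorems below. Then every open set is a countable union of cylinders, so
the cylinders generate the Borel $\sigma$-algebra. Also $X$ is separable, so
$\supp\mu$ has full measure. By continuity and invariance, $T$ maps $\supp\mu$
into itself.

As in~\cite{HY}, the measure is called {\em $\phi$-mixing} if there is a
sequence $\phi(g)\searrow0$ such that
\begin{equation}\label{mixing}
|\mu(A\cap T^{-n-g}E)-\mu(A)\mu(E)|\le\phi(g)\mu(E)
\end{equation}
for all $n,g\ge1$, all $A\in\sigma(\mathcal{A}^n)$ and all Borel sets $E$. Its
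regularity is expressed by the function
$$
\psi(\epsilon,\delta,x)=
\frac{\mu\big(B(x,\epsilon+\delta)\setminus B(x,\epsilon-\delta)\big)}{\mu(B(x,\epsilon))},
\qquad x\in\supp\mu .
$$

\begin{thm}\label{t1}
Let $\mu$ be $\phi$-mixing and $\gamma_n=\mathcal{O}(\gamma^{n^\xi})$, where
$0<\gamma<1$ and $0<\xi\le1$. Suppose that for some $\zeta>1/\xi$, all small
$\epsilon$ and all $0<\delta<\epsilon$,
$$
\psi(\epsilon,\delta,x)\le\frac{C_\epsilon}{|\log\delta|^\zeta},
$$
with $C_\epsilon$ independent of $x$ and $\delta$.

Then there is an $\epsilon_0>0$ such that for almost every $x$ and all
$\epsilon<\epsilon_0$, $t>0$ and $k\ge0$,
\begin{equation}\label{poisson}
\lim_{n\to\infty}\mu\big(W_{\bna,m}=k\big)=e^{-t}\frac{t^k}{k!},
\qquad\text{where } m=\left\lfloor\frac{t}{\mu(\bna)}\right\rfloor .
\end{equation}
\end{thm}

The same argument applies when the cylinders shrink only polynomially and the
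annuli are correspondingly lighter.

\begin{thm}\label{t2}
Let $\mu$ be $\phi$-mixing, $\gamma_n=\mathcal{O}(n^{-\alpha})$ and
$\psi(\epsilon,\delta,x)\le C_\epsilon\delta^\xi$, where $\alpha,\xi>0$ and
$\alpha\xi>1$. Then the conclusion of Theorem~\ref{t1} holds.
\end{thm}

These are Theorems~1 and~2 of~\cite{HY}, without the hypothesis
$\phi(n)=\mathcal{O}(n^{-2-\kappa})$ which is made there. Both are proved in
Section~\ref{section.poisson}.

\section{Measure and period of dynamical balls}\label{section.balls}

The {\em period} of a set $B$ is
$\tau(B)=\inf\{j\ge1: B\cap T^{-j}B\ne\varnothing\}$. We need to know only that
it tends to infinity along the Bowen balls at a typical point.

\begin{lemma}\label{basic}
Let $\mu$ be $\phi$-mixing. There are $\eta>0$, $\rho\in(0,1)$ and an integer
$s\ge2$ with the following properties.\\
(i) For all $\epsilon\le\eta$, $x\in X$, $i\ge0$ and all Borel sets $E$,
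$$
\mu\big(B_{\epsilon,i}(x)\cap T^{-i}E\big)\le\rho^{\lfloor i/s\rfloor}\mu(E).
$$
(ii) For almost every $x$ and all $\epsilon<\epsilon_0:=\eta/s$ one has
$\tau(\bna)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take two distinct points $u,v\in\supp\mu$. Let $\eta=d(u,v)/6$, and let $c>0$ be
the smaller of the measures of $B(u,\eta)$ and $B(v,\eta)$. Choose $r$ with
$\gamma_r\le\eta$ and $\phi(r)\le c/2$, and put $s=2r$ and $\rho=1-c/2$. The
sets $H_z=A_r(B(z,\eta))$ satisfy $B(z,\eta)\subset H_z\subset B(z,2\eta)$.

(i) A ball of radius $2\eta$ misses one of $B(u,\eta)$ and $B(v,\eta)$. Hence
$\mu(H_x)\le1-c$, and~\eqref{mixing} gives $\mu(H_x\cap T^{-s}F)\le\rho\mu(F)$
for every Borel set $F$. For $i\ge s$ we have
$$
B_{\epsilon,i}(x)\cap T^{-i}E\subset
H_x\cap T^{-s}\big(B_{\epsilon,i-s}(T^sx)\cap T^{-(i-s)}E\big).
$$
The claim follows by induction, since for $i<s$ it holds by invariance.

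(ii) Fix $j\ge1$. By~\eqref{mixing} the set $H_u\cap T^{-js}B(v,\eta)$ has
measure at least $c^2/2$, so the orbit of almost every $x$ contains a point $z$
of it. As $d(z,T^{js}z)>3\eta$, two consecutive points among
$z,T^jz,\dots,T^{sj}z$ are more than $3\eta/s$ apart. Thus there is an $i$ with
$$
d(T^ix,T^{i+j}x)>2\epsilon_0 .
$$
Let $n>i+j$. If both $y$ and $T^jy$ were in $\bna$, then $T^{i+j}y$ would be
within $\epsilon$ of both $T^{i+j}x$ and $T^ix$, which is impossible. So
$\bna\cap T^{-j}\bna=\varnothing$ for all large $n$. Since there are only
countably many $j$, this proves~(ii).
\end{proof}

\section{$\phi$-mixing systems have nearly binomial visit counts}\label{section.binomial}

For $Y\subset X$ and $w\ge1$ let $\partial_wY$ be the union of the $w$-cylinders
which meet both $Y$ and its complement, and put $\partial_wY=X$ for $w\le0$.
These sets decrease as $w$ grows, and $Y\subset A_w(Y)\subset Y\cup\partial_wY$
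for $w\ge1$.

\begin{thm}\label{binomial}
Let $\mu$ be $\phi$-mixing, let $B$ be a Borel set with $p=\mu(B)>0$, and let
$g\ge1$ be an integer with $\tau(B)>2g$. Then for all $m\ge1$ and $k\ge0$,
$$
\left|\mu(W_{B,m}=k)-\binom mk p^k(1-p)^{m-k}\right|\le4mpR,
$$
where
$$
R=\phi(g)+gp+\sum_{g<w\le m}\mu(\partial_wB).
$$
\end{thm}

\begin{proof}
Write $W_i=W_{B,i}$, with $W_0=0$. Fix $1\le i\le m$ and let $\nu$ be the
measure $\mu$ conditioned on $T^{-i}B$. In the sum
$W_{i-1}=\sum_{0<j<i}\chi_B\circ T^{i-j}$ we drop the terms with $j\le2g$ and
replace $B$ by $A_{j-g}(B)$ in the others. The resulting function
$$
V=\sum_{2g<j<i}\chi_{A_{j-g}(B)}\circ T^{i-j}
$$
agrees with $W_{i-1}$ outside the two sets
$$
S=\bigcup_{0<j<i,\ j\le2g}T^{-(i-j)}B,\qquad
U=\bigcup_{2g<j<i}T^{-(i-j)}\partial_{j-g}B .
$$
We have $\mu(S)\le2gp$, and $\nu(S)=0$ because $\tau(B)>2g$. Both $V$ and $U$
are measurable with respect to $\sigma(\mathcal{A}^{i-g})$ (they are trivial if
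$i\le2g+1$), and on this algebra $|\nu-\mu|\le\phi(g)$ by~\eqref{mixing}. Hence
for every integer $k$,
\begin{align*}
|\nu(W_{i-1}=k)-\mu(W_{i-1}=k)|
&\le\nu(S\cup U)+|\nu(V=k)-\mu(V=k)|+\mu(S\cup U)\\
&\le2\phi(g)+2\mu(U)+2gp\le2R .
\end{align*}
Since $W_i=W_{i-1}+\chi_{T^{-i}B}$, it follows that
\begin{align*}
\mu(W_i=k)&=\mu(W_{i-1}=k)-p\,\nu(W_{i-1}=k)+p\,\nu(W_{i-1}=k-1)\\
&=(1-p)\,\mu(W_{i-1}=k)+p\,\mu(W_{i-1}=k-1)+e_{i,k},
\end{align*}
where $|e_{i,k}|\le4pR$. The binomial probabilities satisfy the same recursion
with $e_{i,k}=0$, and have the same values at $i=0$. As the weights $1-p$ and
$p$ add up to one, the supremum over $k$ of the difference grows by at most
$4pR$ in each of the $m$ steps.
\end{proof}

\section{The Poisson law for Bowen balls}\label{section.poisson}

Let $\eta,\rho,s,\epsilon_0$ be as in Lemma~\ref{basic}, and put
$$
a_l=a_l(\epsilon)=\sup_{z\in\supp\mu}\mu\big(\partial_lB(z,\epsilon)\big),
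$$
so that $a_l=1$ for $l\le0$. Theorems~\ref{t1} and~\ref{t2} are special cases
of the following statement.

\begin{thm}\label{general}
Let $\mu$ be $\phi$-mixing. For almost every $x$, the limit~\eqref{poisson}
holds for all $t>0$, $k\ge0$ and every $\epsilon<\epsilon_0$ for which
$\sum_{l\ge1}a_l(\epsilon)<\infty$.
\end{thm}

To apply Theorem~\ref{binomial} we have to pass from the boundaries of balls to
those of Bowen balls.

\begin{lemma}\label{boundary}
For $\epsilon\le\eta$, $x\in X$ and $n,w\ge1$,
$$
\mu\big(\partial_w\bna\big)\le
\sum_{i=0}^{n-1}\rho^{\lfloor i/s\rfloor}\,\mu\big(\partial_{w-i}B(T^ix,\epsilon)\big).
$$
\end{lemma}

\begin{proof}
Let $A$ be a $w$-cylinder which meets both $\bna$ and its complement, and let
$i<n$ be the first time at which $T^iA\not\subset B(T^ix,\epsilon)$. Then
$A\subset B_{\epsilon,i}(x)$, and $T^iA$ meets both $B(T^ix,\epsilon)$ and its
complement. If $i<w$, then $T^iA$ lies in a single $(w-i)$-cylinder and so in
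$\partial_{w-i}B(T^ix,\epsilon)$. If $i\ge w$, the latter set is all of $X$. Thus
$$
\partial_w\bna\subset\bigcup_{i=0}^{n-1}
\Big(B_{\epsilon,i}(x)\cap T^{-i}\partial_{w-i}B(T^ix,\epsilon)\Big),
$$
and Lemma~\ref{basic}(i) gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $x\in\supp\mu$ satisfy Lemma~\ref{basic}(ii), and put $B=\bna$ and
$p=\mu(B)$. As $B$ is an open neighbourhood of $x$ we have $p>0$, and
$p\le\rho^{\lfloor n/s\rfloor}\to0$ by Lemma~\ref{basic}(i). Hence $mp\to t$,
and the binomial probability in Theorem~\ref{binomial} converges to
$e^{-t}t^k/k!$. For each fixed $g$ we have $\tau(B)>2g$ once $n$ is large, so
that
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\left|\mu(W_{B,m}=k)-e^{-t}\frac{t^k}{k!}\right|
\le4t\Big(\phi(g)+\limsup_{n\to\infty}\sum_{g<w\le m}\mu(\partial_wB)\Big).
\end{equation}
By Lemma~\ref{boundary},
$\mu(\partial_wB)\le b_w:=\sum_{i\ge0}\rho^{\lfloor i/s\rfloor}a_{w-i}$ for
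every $n$, and
$$
\sum_{w\ge1}b_w=\sum_{i\ge0}\rho^{\lfloor i/s\rfloor}\Big(i+\sum_{l\ge1}a_l\Big)<\infty .
$$
Therefore the right hand side of~\eqref{limsup} tends to $0$ as $g\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
Let $\delta\ge\gamma_l$ and $z\in\supp\mu$. An $l$-cylinder which meets both
$B(z,\epsilon)$ and its complement lies in
$B(z,\epsilon+\delta)\setminus B(z,\epsilon-\delta)$, whence
\begin{equation}\label{annulus}
\mu\big(\partial_lB(z,\epsilon)\big)\le\psi(\epsilon,\delta,z).
\end{equation}
For large $l$ we take $\delta=C\gamma^{l^\xi}$ in Theorem~\ref{t1} and
$\delta=Cl^{-\alpha}$ in Theorem~\ref{t2}, with $C$ so large that
$\delta\ge\gamma_l$. This gives $a_l=\mathcal{O}(l^{-\xi\zeta})$ and
$a_l=\mathcal{O}(l^{-\alpha\xi})$ respectively. Both bounds are summable, and
Theorem~\ref{general} applies.
\end{proof}

\subsection{The criterion of Haydn and Yang}

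The proof of the main results is complete. In~\cite{HY} they are reached through
a technical criterion, Theorem~5 of that paper, for which we had no use. For
completeness we show that it too follows from~\eqref{limsup}. We take the
sequence $N(n)$ to be independent of $x$ and $\epsilon$, as in the statement
given there, and understand the conclusion to hold for small $\epsilon$ and
almost every $x$.

\begin{proposition}
Let $\mu$ be $\phi$-mixing. Suppose that there is an increasing sequence of
integers $N(n)>n$ such that for all $\epsilon<\epsilon_1$, all $x$ and all
$0\le i<n$,
$$
N(n)\mu(\bna)<\tfrac14,\qquad
\psi(\epsilon,\gamma_{N(n)-i},T^ix)\le\vartheta_n\frac{\mu(\bna)}n,
$$
where $\vartheta_n=\vartheta_n(\epsilon)\to0$. Then~\eqref{poisson} holds for
almost every $x$ and all $\epsilon<\min(\epsilon_0,\epsilon_1/2)$.
\end{proposition}

\begin{proof}
Choose $q$ with $\gamma_q<\epsilon$ and let $K$ be the number of $q$-cylinders.
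Sorting points by the $q$-cylinders that their first $n$ iterates visit, we
cover $X$ by at most $K^n$ of the $(\epsilon,n)$-Bowen balls. Sorting by the
$n$th iterate alone, we cover any $B_{\epsilon,n}(z)$ by at most $K$ of the
$(2\epsilon,n+1)$-Bowen balls. The first hypothesis thus gives $N(n)\le K^n$ and
$N(n+1)\mu(B_{\epsilon,n}(z))\le K$. Since $a_l$ is decreasing,
\eqref{annulus} and the second hypothesis with $i=0$ yield
\begin{equation}\label{blocks}
\sum_{N(n)\le l<N(n+1)}a_l\le N(n+1)\,a_{N(n)}\le K\frac{\vartheta_n}n .
\end{equation}
Fix $\beta\in(0,1)$ with $K^\beta\rho^{1/s}<1$ and put
$L=N(\lceil\beta n\rceil)+n$, so that $L\rho^{\lfloor n/s\rfloor}\to0$. For
$g\ge q$ we divide the sum in~\eqref{limsup} into three ranges.\\
(I) For $g<w\le L$ we use $\partial_wB\subset B_{2\epsilon,\min(w-q,n)}(x)$.
As $2\epsilon\le\eta$, Lemma~\ref{basic}(i) bounds this part by
$\sum_{w>g}\rho^{\lfloor(w-q)/s\rfloor}+L\rho^{\lfloor n/s\rfloor}$.\\
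(II) By Lemma~\ref{boundary} and~\eqref{blocks}, the range $L<w<N(n)$
contributes at most a constant times $\sum_{\beta n\le j<n}\vartheta_j/j$, which
tends to $0$.\\
(III) For $N(n)\le w\le m$, Lemma~\ref{boundary} and~\eqref{annulus} give
$\mu(\partial_wB)\le\mu(\partial_{N(n)}B)\le\vartheta_n\mu(B)$. This part is at
most $t\vartheta_n$.

Letting first $n$ and then $g$ tend to infinity, we obtain~\eqref{poisson}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aba} M Abadi: Exponential approximation for hitting times in mixing
processes; Math.\ Phys.\ Electron.\ J.\ {\bf 7} (2001).

\bibitem{CC} J-R Chazottes and P Collet: Poisson approximation for the number of
visits to balls in nonuniformly hyperbolic dynamical systems; Ergod.\ Th.\ \&
Dynam.\ Sys.\ {\bf 33} (2013), 49--80.

\bibitem{Doe} W Doeblin: Remarques sur la th\'eorie m\'etrique des fractions
continues; Compositio Math.\ {\bf 7} (1940), 353--371.

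\bibitem{GHV} S Gallo, N Haydn and S Vaienti: Number of visits in arbitrary sets
for $\phi$-mixing dynamics; {\tt arXiv:2107.13453}.

\bibitem{HP} N Haydn and Y Psiloyenis: Return times distribution for Markov
towers with decay of correlations; Nonlinearity {\bf 27} (2014), 1323--1349.

\bibitem{HY1} N Haydn and F Yang: Entry times distribution for dynamical balls
on metric spaces; {\tt arXiv:1410.8640}.

\bibitem{HY} N Haydn and F Yang: Entry times distribution for mixing systems;
J.\ Stat.\ Phys.\ (2016), {\tt doi:10.1007/s10955-016-1487-y}. Theorem numbers
refer to {\tt arXiv:1412.4197}.

\bibitem{HSV} M Hirata, B Saussol and S Vaienti: Statistics of return times: a
general framework and new applications; Comm.\ Math.\ Phys.\ {\bf 206} (1999),
33--55.

\bibitem{KR} Y Kifer and A Rapaport: Poisson and compound Poisson approximations
in a nonconventional setup; {\tt arXiv:1211.5238}.

\bibitem{KKP} M Kirsebom, P Kunde and T Persson: Visiting time statistics;
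{\tt arXiv:2608.01453}.

\bibitem{PS} F P\`ene and B Saussol: Poisson law for some nonuniformly
hyperbolic dynamical systems with polynomial rate of mixing;
{\tt arXiv:1401.3599}.

\bibitem{Pit} B Pitskel: Poisson limit law for Markov chains; Ergod.\ Th.\ \&
Dynam.\ Sys.\ {\bf 11} (1991), 501--513.

\bibitem{Ser} R J Serfling: A general Poisson approximation theorem; Ann.\
Probab.\ {\bf 3} (1975), 726--731.

\end{thebibliography}
\end{document}
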